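\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\Rc}{\check R}
\newcommand{\cP}{\mathcal P}
\newcommand{\tl}{\tilde}

\title{\bf Reflection K-Matrices of the $A_{n-1}^{(1)}$ Models\\ with Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all meromorphic solutions of the boundary Yang-Baxter equation for the $A_{n-1}^{(1)}$ vertex models in which each state is replaced by a space of arbitrary finite dimension. Gradings, non-resonant twists and roots of unity $q\neq\pm1$ are allowed, and the solutions need not be regular or invertible. There are four types. Two are Laurent polynomials with at most four terms, the third contains an arbitrary matrix and has unbounded degree, and the fourth has square zero. For the usual $A_{n-1}^{(1)}$ model with $n\geq4$, the list contains regular $K$-matrices that are absent from the earlier classifications.
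\end{abstract}

\section{Introduction}

A solution of the Yang-Baxter equation
\begin{equation}\label{ybe}
\Rc_{12}(x/y)\Rc_{23}(x)\Rc_{12}(y)=\Rc_{23}(y)\Rc_{12}(x)\Rc_{23}(x/y)
\end{equation}
defines a solvable vertex model. Its solvable boundaries are described by the reflection equation \cite{Ch,Sk}
\begin{equation}\label{re}
\Rc(x/y)K_1(x)\Rc(xy)K_1(y)=K_1(y)\Rc(xy)K_1(x)\Rc(x/y),\qquad K_1=K\otimes1 .
\end{equation}

For the $A_{n-1}^{(1)}$ model \cite{Ji}, diagonal solutions were found in \cite{dVG} and a non-diagonal one in \cite{AR}. Lima-Santos \cite{LS} solved (\ref{re}) directly for regular matrices and obtained two classes, with three and with up to $2+\lfloor n/2\rfloor$ free parameters. The strongest result known to us is that of Regelskis and Vlaar \cite{RV}. They treated the invertible rational solutions for $q$ not a root of unity, and their list contains further symmetric and triangular families. The constant equation was solved by Mudrov \cite{Mu}, and families of solutions for the graded models appear in \cite{DK,LSG}.

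The $A_{n-1}^{(1)}$ model is the smallest member of a much larger class. Maassarani \cite{Ma} showed that its $i$-th state can be replaced by $m_i$ copies without spoiling (\ref{ybe}). The case $n=2$ gives the XXC models, for which Arnaudon and Maassarani \cite{AM} constructed integrable open boundaries. As soon as some $m_i>1$, the partial transpose of the $R$-matrix is singular and crossing unitarity is lost. We know of no classification of the $K$-matrices of these models.

Here we solve (\ref{re}) completely, for all $n\ge2$ and all multiplicities. The result is the Theorem of Section 3.4. Multiplicities change the answer qualitatively: the degree in $x$ is no longer bounded, and a boundary field acting on the copies of a single state can be any matrix. The result also goes beyond \cite{LS,RV} when all $m_i=1$. It removes their assumptions on $K$ and $q$, and it shows that the list of \cite{RV} has to be enlarged for $n\geq4$.

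Several ingredients are borrowed. Separation of variables in the component equations and the cyclic symmetry come from \cite{LS,RV}, and the decreasing maps used below come from \cite{Mu}. Polynomial and rational baxterizations of constant solutions for Hecke algebras were given in \cite{LM,KM,IO}, and they account for the shape of many of our matrices. Those constructions are sufficient conditions. What we add is the explicit list of matrices and the proof that it is complete.

Section 2 defines the models and writes the reflection equation in blocks. Section 3 derives and classifies the solutions, and Section 4 contains the conclusion. Two small models are written out in the appendices.

\section{The Reflection Equations}

Let $V=V_1\oplus\dots\oplus V_n$ with $n\geq2$ and $\dim V_i=m_i\geq1$. We call the indices \emph{species}. Let $P_i$ be the projector onto $V_i$, and let $\cP$ denote the flip of two tensor factors. The $R$-matrix is
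\begin{equation}\label{R}
\Rc(z)=\sum_{i,j}c_{ij}(z)\,P_i\otimes P_j+\beta(z)\sum_{i\neq j}t_{ij}\,\cP\,(P_i\otimes P_j).
\end{equation}
With $\theta=1-q^2$, its weights are
\begin{equation}
\beta(z)=q(z-1),\qquad
c_{ij}(z)=\begin{cases}\theta z,&i<j,\\ \theta+\kappa_i(z-1),&i=j,\\ \theta,&i>j.\end{cases}
\end{equation}
The numbers $\kappa_i\in\{1,-q^2\}$ give the grading, and the twists satisfy $t_{ij}t_{ji}=1$ for $i\ne j$. We put $t_{ii}=0$ and $\tau_{ijk}=t_{ij}t_{jk}t_{ki}$. Throughout we assume
\begin{equation}\label{hyp}
q^2\neq0,1,\qquad \tau_{ijk}^2\neq q^2\quad\text{for all } i,j,k .
\end{equation}
The second condition follows from the first if there is no twist or if $n=2$.

For $m_i=\kappa_i=t_{ij}=1$, the matrix $\cP\Rc(e^u)$ is the $R$-matrix of \cite{LS}, and (\ref{re}) is the equation solved there. For $m_i=1$ we have the Perk-Schultz model \cite{PS}. In general, sorting the factors of a tensor product by species, keeping the order within each species, identifies (\ref{R}) with the Perk-Schultz matrix tensored with an identity. Thus (\ref{ybe}) holds, although we shall not use it.

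The entries of $K(x)$ are meromorphic functions of $u$ on a connected open set, where $x=e^u$. Three operations preserve the solutions.
\begin{itemize}
\item Multiplication of $K$ by a non-zero scalar function.
\item Transposition of $K$, together with $t_{ij}\to t_{ji}$. This preserves (\ref{hyp}), since $\tau_{ikj}=\tau_{ijk}^{-1}$ for distinct indices.
\item Moving the first species, with its data, to the last place, and replacing $K$ by $Z(x)K(x)Z(x)$, where $Z(x)=1+(x-1)P_1$.
\end{itemize}
The third operation works because the $R$-matrix of the new order, at argument $x/y$, is $(Z(y)\otimes Z(x))\Rc(x/y)(Z(x)\otimes Z(y))^{-1}$. We call its integer powers \emph{rotations}.

Write $K_{ij}=P_iKP_j$, $D_i=K_{ii}$, and
\[
z=x/y,\qquad w=xy,\qquad h=x^2-1 .
\]
Functions are evaluated at $x$ unless an argument is shown, and a tilde denotes the exchange $x\leftrightarrow y$. The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement is true and $0$ otherwise. Put
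\[
S^j_{ik}=\sum_s c_{sj}(w)K_{is}\tl K_{sk}.
\]
The block $V_k\otimes V_l\to V_i\otimes V_j$ of $K_1(x)\Rc(w)K_1(y)$ is
\[
\delta_{jl}\,S^j_{ik}\otimes1+t_{jl}\,\beta(w)(K_{il}\otimes\tl K_{jk})\cP .
\]
Let $E[ij;kl]$ be the same block of (\ref{re}). Multiplying the last expression by $\Rc(z)$ on the left, and its tilde by $\Rc(z)$ on the right, we find for $j=l$
\begin{equation}\label{A}
\big(c_{ij}(z)S^j_{ik}-c_{kj}(z)\tl S^j_{ik}\big)\otimes1+\beta(z)\beta(w)(\delta_{kj}-\delta_{ij})\,\tl K_{ik}\otimes D_j=0 .
\end{equation}
For $j\neq l$ we divide by $t_{jl}$, multiply by $\cP$ on the right, and find
\begin{multline}\label{B}
\beta(w)\big(c_{ij}(z)K_{il}\otimes\tl K_{jk}-c_{kl}(z)\tl K_{il}\otimes K_{jk}\big)
+\beta(z)\big(\delta_{il}\,1\otimes S^l_{jk}-\delta_{jk}\,\tl S^j_{il}\otimes1\big)\\
+\beta(z)\beta(w)(\tau_{jil}-\tau_{jkl})(\tl K_{ik}\otimes K_{jl})\cP=0 .
\end{multline}

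\section{The K-Matrix Solutions}

We begin with the blocks outside the diagonal. Call $(i,j)$ an \emph{arrow} if $i\neq j$ and $K_{ij}\neq0$, and call $\{i,j\}$ its \emph{pair}.

\begin{lemma}\label{L1}
Let $K$ be a solution. For every arrow $(i,j)$ we have $\kappa_i=\kappa_j$, the blocks $D_i$ and $D_j$ are scalar, and $K_{ij}=f_{ij}\,h\,B_{ij}$ with a scalar function $f_{ij}$ and a constant matrix $B_{ij}$. Different pairs are disjoint.
\end{lemma}

\begin{proof}
For an arrow $(i,l)$, the equation $E[ii;ll]$ is
$c_{ii}(z)K_{il}\otimes\tl K_{il}=c_{ll}(z)\tl K_{il}\otimes K_{il}$.
Taking the same non-zero entry in both factors gives $\kappa_i=\kappa_l$. The equation then says that all entries of $K_{il}$ are constant multiples of one function. Equation (\ref{A}), with exactly one of $i,k$ equal to $j$, shows that $D_j$ is scalar whenever $j$ belongs to a pair.

Suppose that $(i,k)$ and $(i,l)$ are different arrows, and let $g=f_{il}/f_{ik}$. Then $E[ii;kl]$ is
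\[
\big(c_{ii}(z)-c_{kl}(z)\tl g/g\big)B_{il}\otimes B_{ik}=\tau_{ikl}\,\beta(z)\,\cP\,(B_{il}\otimes B_{ik}).
\]
The eigenvalues of $\cP$ are $\pm1$, so
\[
c_{kl}(z)\tl g/g=\theta+e(z-1),\qquad e=\kappa_i\mp q\tau_{ikl}.
\]
Multiplying this identity by its tilde gives $e(\theta-e)=0$. Thus $\pm q\tau_{ikl}$ equals $\kappa_i$ or $\kappa_i-\theta$, and both lie in $\{\pm1,\pm q^2\}$. This contradicts (\ref{hyp}). So each row contains at most one arrow, and by transposition so does each column.

Finally, suppose that $(j,i)$ and $(i,k)$ are arrows with $j\neq k$. Then $K_{jk}=0$, and $E[ij;ki]$ is
\[
c_{ii}(w)\,1\otimes B_{ji}B_{ik}=\tau_{jki}\,\beta(w)(B_{ik}\otimes B_{ji})\cP .
\]
The functions $c_{ii}$ and $\beta$ are linearly independent and the right side is non-zero, so this is impossible.
\end{proof}

From now on $K$ has the shape described in Lemma \ref{L1}. We write $\bar\imath$ for the partner of a paired species $i$, and put $\Gamma_i=K_{i\bar\imath}\tl K_{\bar\imath i}$. If $i$ is unpaired, we put $\Gamma_i=0$. In equations on $V_i\otimes V_j$, operators carrying the labels $i$ and $j$ act on different factors, and we omit the sign $\otimes$. The equations $E[ij;kl]$ fall into three groups, according to the multisets $\{i,j\}$ and $\{k,l\}$.

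\medskip
\noindent{\it The multisets are disjoint.} If $i=j$ or $k=l$, the equation already holds. Otherwise the four indices are distinct. At most one of the products $K_{il}\otimes\tl K_{jk}$ and $\tl K_{ik}\otimes K_{jl}$ is non-zero. The first gives
\begin{equation}\label{deg}
f_{jk}/f_{il}=\text{const}\cdot x^{[l<k]}\qquad\text{for arrows $(i,l)$, $(j,k)$ of different pairs, } i<j .
\end{equation}
The second gives
\begin{equation}\label{tw}
t_{ji}t_{il}t_{lk}t_{kj}=1\qquad\text{for different pairs }\{i,k\},\ \{j,l\}.
\end{equation}

\noindent{\it The multisets are equal.} The equations $E[ij;ij]$ say that
\begin{equation}\label{com}
D_i\tl D_i=\tl D_iD_i,\qquad \Gamma_i=\tl\Gamma_i .
\end{equation}
Given (\ref{com}), the equations $E[ij;ji]$ and $E[ji;ij]$ coincide. For $i<j$ they read
\begin{equation}\label{quad}
\theta\,\Phi(D_i,D_j)+(x-y)\big(c_{\bar\jmath i}(w)\Gamma_j-c_{\bar\imath j}(w)\Gamma_i\big)=0,
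\end{equation}
where
\begin{equation}\label{Phi}
\Phi(D_i,D_j)=(w-1)(xD_i\tl D_j-y\tl D_iD_j)+(x-y)(D_j\tl D_j-wD_i\tl D_i).
\end{equation}
Expanding the products shows that
\begin{equation}\label{UW}
\Phi(D_i,D_j)=\tl UW-U\tl W,\qquad U=D_j-x^2D_i,\quad W=x(D_j-D_i).
\end{equation}

\noindent{\it The multisets are $\{a,s\}$ and $\{b,s\}$ with $a\ne b$.} Every term contains either $K_{ab}$, or both $K_{ar}$ and $K_{rb}$ for some $r\neq a,b$. Terms of the second kind vanish by Lemma \ref{L1}. These equations are therefore trivial unless $(a,b)$ is an arrow. In that case they fix the form of all diagonal blocks.

\begin{lemma}\label{L2}
Consider an arrow, in either direction, with pair $\{i,j\}$, $i<j$, and function $f$. Its equations in the third group hold if and only if
\begin{equation}\label{diag}
\frac{D_s}{f}=\begin{cases}
\mu+\nu x+x^{-1}h\,Y_s,&s<i,\\
\mu+\nu x,&s=i,\\
\mu+\nu x+h\,Y_s,&i<s<j,\\
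\nu x+\mu x^2,&s=j,\\
\nu x+\mu x^2+xh\,Y_s,&s>j,
\end{cases}
\end{equation}
for some numbers $\mu,\nu$ and constant matrices $Y_s$.
\end{lemma}

\begin{proof}
By transposition we may take the arrow to be $(i,j)$. Put $F_s=D_s/(fh)$ and $\Sigma_s=c_{is}(w)F_i+c_{js}(w)\tl F_j$. For $s\ne i,j$ the equation $E[si;sj]$ is trivial. The remaining equations are $E[is;js]$, $E[si;js]$ and $E[is;sj]$, namely
\begin{align}
c_{is}(z)\Sigma_s-c_{js}(z)\tl\Sigma_s+\beta(z)\beta(w)(\delta_{sj}-\delta_{si})F_s&=0,\label{ea}\\
\beta(w)\big(c_{si}(z)F_s-c_{js}(z)\tl F_s\big)+\beta(z)\Sigma_s&=0\qquad(s\neq i),\label{eb}\\
\beta(w)\big(c_{is}(z)\tl F_s-c_{sj}(z)F_s\big)-\beta(z)\tl\Sigma_s&=0\qquad(s\neq j).\label{ec}
\end{align}
Let $\rho=F_i+\tl F_j$, $\sigma=wF_i+\tl F_j$ and $\kappa=\kappa_i=\kappa_j$. Then $\Sigma_s$ equals $\theta\rho$, $\theta\sigma$, $\theta w\rho$ for $s<i$, $i<s<j$, $s>j$ respectively. Also
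\[
\Sigma_i=\theta\rho+\kappa(w-1)F_i,\qquad \Sigma_j=\theta\sigma+\kappa(w-1)\tl F_j .
\]
Equation (\ref{eb}) at $s=j$ is
\begin{equation}\label{e1}
(w-1)(F_j-\tl F_j)+(z-1)\sigma=0,
\end{equation}
that is, $(xy-1)F_j(x)+x(x-y)F_i(x)=x(y-y^{-1})F_j(y)$. The left side is affine in $y$, so $(y-y^{-1})F_j(y)=\nu+\mu y$. Comparing coefficients of $y$, we see that (\ref{e1}) is equivalent to
\[
F_j-F_i=\mu,\qquad x^2F_i-F_j=\nu x .
\]
These are the cases $s=i,j$ of (\ref{diag}). They imply $\tl\rho=\rho$ and $\tl\sigma=z\sigma$, and they allow us to rewrite (\ref{e1}) as
\begin{equation}\label{e2}
(w-1)(zF_i-\tl F_i)+(z-1)\rho=0,\qquad (w-1)(F_j-z\tl F_j)+(z-1)w\rho=0 .
\end{equation}

For $s\neq i,j$, equation (\ref{ea}) is one of the identities $\tl\rho=\rho$ and $\tl\sigma=z\sigma$. Since $\kappa^2-q^2=\theta\kappa$, its left side at $s=j$ is $-\theta\kappa z$ times that of (\ref{e1}). At $s=i$ it is $\theta\kappa$ times that of the first equation in (\ref{e2}). The same first equation gives (\ref{ec}) at $s=i$. For $s\neq i,j$, equation (\ref{ec}) is $z$ times the tilde of (\ref{eb}).

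It remains to impose (\ref{eb}) for $s\neq i,j$. Subtracting (\ref{e1}) or (\ref{e2}), we find that it is equivalent to the constancy of $x(F_s-F_i)$ for $s<i$, of $F_s-F_j$ for $i<s<j$, and of $(F_s-F_j)/x$ for $s>j$.
\end{proof}

Thus the reflection equation is equivalent to the conclusions of Lemmas \ref{L1} and \ref{L2} together with (\ref{deg})--(\ref{quad}).

A set of arrows is \emph{admissible} if its pairs are disjoint, join species with equal $\kappa$, and satisfy (\ref{tw}). Without grading and twist, only disjointness is required. A set of arrows is \emph{decreasing} if $l>k$ for any two of its arrows $(i,l)$, $(j,k)$ with $i<j$. Every matrix below is understood to have an admissible set of arrows.

\subsection{The Type-I and Type-II K-Matrices}

Split $\{1,\dots,n\}$ into consecutive intervals $J_1<J_2<J_3<J_4$, some of which may be empty. We call $K$ \emph{standard} if its arrows form a decreasing set, each arrow has one end in $J_2$ and the other in $J_4$, and
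\begin{equation}\label{std}
K_{ij}=h\,B_{ij}\quad(i\neq j),\qquad
D_s=\begin{cases}
\mu+\nu x+x^{-1}h\,H_s,&s\in J_1,\\
\mu+\nu x,&s\in J_2,\\
\mu+\nu x+h\,X_s,&s\in J_3,\\
\nu x+\mu x^2,&s\in J_4,
\end{cases}
\end{equation}
with numbers $\mu,\nu$ and constant matrices $B_{ij},H_s,X_s$. Two types of standard matrices occur. Their numbering is unrelated to that of \cite{LS}.

\medskip
\noindent{\bf Type-I.} Here $|J_2|=|J_4|$, and $i\leftrightarrow\bar\imath$ is the order-reversing bijection between $J_2$ and $J_4$. For some number $\lambda\neq0$,
\begin{equation}\label{I}
B_{i\bar\imath}B_{\bar\imath i}=\lambda\quad(i\in J_2\cup J_4),\qquad H_s^2+\nu H_s=\lambda,\qquad X_s^2-\mu X_s=\lambda .
\end{equation}
If $|J_1|\geq2$, all $H_s$ are equal to one and the same scalar. If $|J_3|\geq2$, the same holds for the $X_s$. Note that (\ref{I}) forces $m_i=m_{\bar\imath}$.

\medskip
\noindent{\bf Type-II.} Here $|J_1|\leq1$ and $|J_3|\leq1$, the decreasing set of arrows between $J_2$ and $J_4$ is arbitrary, and
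\begin{equation}\label{II}
B_{ij}B_{ji}=0\quad(i\neq j),\qquad H_s^2+\nu H_s=0,\qquad X_s^2-\mu X_s=0 .
\end{equation}

\begin{proposition}\label{P1}
The matrices of Type-I and Type-II are solutions. Every standard solution is of Type-I, or is of Type-II after a rotation.
\end{proposition}

\begin{proof}
A standard matrix satisfies the conclusions of Lemmas \ref{L1} and \ref{L2}, as well as (\ref{deg})--(\ref{com}). Only (\ref{quad}) has to be examined.

Set $X_s=0$ on $J_2$ and $X_s=\mu$ on $J_4$, so that $D_s=\mu+\nu x+hX_s$ outside $J_1$. For $i<j$, formula (\ref{UW}) gives
\[
\frac{\Phi(D_i,D_j)}{(x-y)h\tl h}=\begin{cases}
(H_j-H_i)(\nu+H_i+w^{-1}H_j),&i,j\in J_1,\\
X_j(X_j-\mu)-H_i(H_i+\nu),&i\in J_1,\ j\notin J_1,\\
(X_j-X_i)(X_j-\mu+wX_i),&i,j\notin J_1 .
\end{cases}
\]
Write $\Gamma_s=h\tl h\Lambda_s$, and put
\[
Q_s=H_s(H_s+\nu)\quad(s\in J_1),\qquad Q_s=X_s(X_s-\mu)+\Lambda_s\quad(s\notin J_1).
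\]
After division by $\theta(x-y)h\tl h$, equation (\ref{quad}) is affine in $w$ or in $w^{-1}$. At $w=1$ it says that $Q_i=Q_j$. These matrices act on different factors, so all $Q_s$ equal one scalar $\lambda$. For $j=\bar\imath$, or for $i\in J_1$ and $j\notin J_1$, there is no further condition. In the other cases the coefficient of $w^{\mp1}$ gives
\begin{align}
(H_j-H_i)H_j&=0&&(i,j\in J_1),\label{s1}\\
(X_j-X_i)X_i+[\bar\jmath<i]\Lambda_j-[\bar\imath<j]\Lambda_i&=0&&(i,j\notin J_1,\ j\neq\bar\imath).\label{s2}
\end{align}

Let $\lambda\neq0$. Then $\Lambda_i=\lambda$ for every $i\in J_2\cup J_4$, so all these species are paired by arrows in both directions. As the arrows are decreasing, the pairing reverses the order. The matrices $H_s$ and $X_s$ in (\ref{I}) are invertible. Hence (\ref{s1}), and (\ref{s2}) for $i,j\in J_3$, say that $H_i=H_j$ and $X_i=X_j$, which forces them to be scalars. The other cases of (\ref{s2}) hold automatically:
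\begin{itemize}
\item for $i\in J_2$ the first term is zero, and the other two are zero or cancel;
\item for $i\in J_3$, $j\in J_4$ the equation is $(\mu-X_i)X_i+\lambda=0$;
\item for $i,j\in J_4$ it is $\lambda-\lambda=0$.
\end{itemize}
This is Type-I.

Let $\lambda=0$. Then all $\Lambda_s$ vanish, and (\ref{s1}), (\ref{s2}) become
\[
(H_i+\nu)\otimes H_j=0,\qquad X_i\otimes(X_j-\mu)=0 .
\]
These hold for Type-II. Conversely, they show that along $J_3$ the blocks are $0,\dots,0,X,\mu,\dots,\mu$, and along $J_1$ they are $-\nu,\dots,-\nu,H,0,\dots,0$. The species with $X_s=0$ or $H_s=0$ can be added to $J_2$, and those with $X_s=\mu$ to $J_4$. The initial species with $H_s=-\nu$ have $D_s=\mu+\nu x^{-1}$. Rotating them to the end gives $D_s=\nu x+\mu x^2$, so they join $J_4$. The result is of Type-II.
\end{proof}

\subsection{The Type-III K-Matrices}

These matrices have no arrows. They are given by
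\begin{equation}\label{III}
D_1=\dots=D_{n-1}=1,\qquad D_n=x(N+xM)(M+xN)^{-1},
\end{equation}
where $M,N$ are commuting operators on $V_n$ and $\det(M+xN)\not\equiv0$. Since $\Phi(1,1)=0$, the next lemma shows that they are solutions.

\begin{lemma}\label{L3}
Let $D(x)$ be a matrix function with commuting values. Then $\Phi(1,D)=0$ if and only if $D$ has the form of $D_n$ in (\ref{III}). If $D$ is scalar, $M$ and $N$ can be taken scalar.
\end{lemma}

\begin{proof}
In (\ref{UW}) we have $U=D-x^2$ and $W=x(D-1)$. Suppose that $\tl UW=U\tl W$. Fix a point $y\neq\pm1$ that is not a pole, and put $N=U(y)$, $M=-W(y)$. The equation becomes $D(M+xN)=x(N+xM)$, and $M+yN=y(1-y^2)$ is invertible. Conversely, (\ref{III}) gives $U=-xhN(M+xN)^{-1}$ and $W=xhM(M+xN)^{-1}$, so $\tl UW=U\tl W$.
\end{proof}

For generic $M$ and $N=1-M$, the matrix (\ref{III}) has $m_n$ distinct non-zero poles. Its degree is therefore unbounded as $m_n$ grows.

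\subsection{The Type-IV K-Matrices}

These matrices satisfy $K(x)K(y)=0$. There are three forms.
\begin{enumerate}
\item[(a)] The only non-zero block is $D_n$, and it is any function with $D_n(x)D_n(y)=0$.
\item[(b)] $K=f(x)B_{1p}+g(x)B_{p1}$ with $p>1$, arbitrary functions $f,g$, and $B_{1p}B_{p1}=0$, $B_{p1}B_{1p}=0$.
\item[(c)] $K=B_{1p}+xB_{p1}+x\sum B_{kl}$, or the transpose of such a matrix. Here $B_{1p},B_{p1}$ are as in (b), and the sum runs over a decreasing set of arrows $(k,l)$ with $1<k<p<l$.
\end{enumerate}
In all three forms every $\Gamma_s$ and every $\Phi(D_i,D_j)$ vanishes. In (b) and (c), formula (\ref{diag}) holds with zero data, and the powers of $x$ in (c) agree with (\ref{deg}). So these matrices are solutions.

\subsection{Completeness}

\begin{theorem}
Assume (\ref{hyp}). A meromorphic matrix $K(x)$ solves the reflection equation (\ref{re}) for the $R$-matrix (\ref{R}) if and only if, after a rotation and multiplication by a non-zero scalar function, it is of Type-I, II, III or IV.
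\end{theorem}

\begin{proof}
We have seen that all four types are solutions. By Proposition \ref{P1}, it is enough to bring a given solution to standard form, to Type-III or to Type-IV. Call a pair \emph{unbalanced} if it carries both arrows and $f_{ij}/f_{ji}$ is not constant. Rotations preserve this property.

\medskip
\noindent{\it Case 1: there are arrows, and no pair is unbalanced.} Then (\ref{deg}) also holds for two opposite arrows. We use the following property of a decreasing set of arrows: the smaller end of any arrow lies below the larger end of any other. Indeed, $i<j$ and $k<l$ give $\min(i,l)<\max(j,k)$ and $\min(j,k)<\max(i,l)$.

Let $f$ be the function of the arrow in the first occupied row. By (\ref{deg}), every $f_{ij}$ is proportional to $f$ or to $xf$. Call the arrow \emph{low} or \emph{high} accordingly. Again by (\ref{deg}), each class is decreasing, and a low arrow $(i,l)$ and a high arrow $(j,k)$ satisfy $i<j$ and $l<k$.

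If there are high arrows, let $c$ be the least of their larger ends. Each high arrow has exactly one end below $c$, and each low arrow has both ends below $c$. Rotating the species $1,\dots,c-1$ to the end multiplies the low blocks by $x^2$ and the high blocks by $x$. So we may assume that all $f_{ij}$ are proportional, and after rescaling that they equal $1$. By (\ref{deg}), the arrows now form a decreasing set. Rotating unpaired species from the end to the front, we may also assume that $n$ is paired.

Let $J_2$ be the interval spanned by the smaller ends of the arrows, and $J_4$ the interval spanned by the larger ends. Then $J_2<J_4$, and the remaining species form $J_1$ and $J_3$. By (\ref{diag}), each $D_s$ is a Laurent polynomial with $D_s(\pm1)=\mu\pm\nu$. Hence $\mu$ and $\nu$ are the same for all arrows.

For $s\in J_2$, apply (\ref{diag}) to the arrows with ends $\min J_2$ and $\max J_2$. It shows that $D_s-\mu-\nu x$ is a constant multiple of both $h$ and $x^{-1}h$, so it vanishes. In the same way, for $s\in J_4$ the matrix $D_s-\nu x-\mu x^2$ is a constant multiple of both $h$ and $xh$, so it vanishes. On $J_1$ and $J_3$, formula (\ref{diag}) agrees with (\ref{std}). Thus $K$ is standard.

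\medskip
\noindent{\it Case 2: some pair is unbalanced.} Rotate it to $\{1,p\}$, and apply Lemma \ref{L2} to both of its arrows. The functions $(D_p-D_1)/h$ and $(x^2D_1-D_p)/(xh)$ are constant multiples of both $f_{1p}$ and $f_{p1}$. Hence $\mu=\nu=0$ for both arrows. The same argument, applied to (\ref{diag}), then gives $D_s=0$ for all $s$. By (\ref{com}), $B_{1p}B_{p1}=0$ and $B_{p1}B_{1p}=0$.

If there is no other arrow, we have Type-IV(b). For any other arrow $(k,l)$, relation (\ref{deg}) gives
\[
f_{kl}\propto x^{[p<l]}f_{1p},\qquad f_{kl}\propto x^{[p<k]}f_{p1}.
\]
As $f_{p1}/f_{1p}$ is not constant, either all other arrows have $k<p<l$, or all have $l<p<k$. In both cases their functions are proportional, so they form a decreasing set. This is Type-IV(c).

\medskip
In the last two cases there are no arrows. The equations are then $D_i\tl D_i=\tl D_iD_i$ and $\Phi(D_i,D_j)=0$ for $i<j$.

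\medskip
\noindent{\it Case 3: at least two blocks are not scalar.} After a rotation we may take two of them to be $D_1$ and $D_j$. Let $\pi$ be the projection of matrices modulo scalars. Applying $\pi\otimes\pi$ to (\ref{Phi}) gives $x\,\pi D_1\otimes\pi\tl D_j=y\,\pi\tl D_1\otimes\pi D_j$. After rescaling $K$, we therefore have
\[
D_1=x^{-1}h\,(\phi+Y_1),\qquad D_j=h\,(\psi+Y_j),
\]
with scalar functions $\phi,\psi$ and non-scalar constant matrices $Y_1,Y_j$. Applying $\pi\otimes1$ and $1\otimes\pi$ instead, we get
\begin{align*}
\big((w-1)(\psi-\tl\psi)+(x-y)(\phi+\tl\phi)\big)\,\pi Y_1+(x-y)\,\pi(Y_1^2)&=0,\\
\big((w-1)(\phi-\tl\phi)+(x-y)(\psi+\tl\psi)\big)\,\pi Y_j+(x-y)\,\pi(Y_j^2)&=0 .
\end{align*}
So $\pi(Y^2)$ is a multiple of $\pi Y$ for $Y=Y_1,Y_j$. Moving a constant from $Y$ into $\phi$ or $\psi$, we may assume that $\pi(Y^2)=0$. Both brackets then vanish. Since $w-1\pm(x-y)=(x\mp1)(y\pm1)$, their sum and difference separate the variables:
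\[
\psi+\phi=\frac{\mu+\nu}{2}\,\frac{x+1}{x-1},\qquad \psi-\phi=\frac{\mu-\nu}{2}\,\frac{x-1}{x+1},
\]
for some numbers $\mu,\nu$. Equivalently,
\[
x^{-1}h\,\phi=\mu+\nu x-\tfrac{\nu}{2}\,x^{-1}h,\qquad h\,\psi=\mu+\nu x+\tfrac{\mu}{2}\,h .
\]
For any $s>1$ put $F=D_s/h$. Applying $\pi\otimes1$ to $\Phi(D_1,D_s)=0$ gives $(w-1)(F-\tl F)+(x-y)(\phi+\tl\phi)=0$, so $F-\psi$ is constant. Thus $K$ is standard, with $J_1=\{1\}$ and $J_3=\{2,\dots,n\}$.

\medskip
\noindent{\it Case 4: at most one block is not scalar.} Rotate so that $D_1,\dots,D_{n-1}$ are scalar. If one of them is zero, (\ref{Phi}) gives $D_s\tl D_s=0$ for all $s$, and we have Type-IV(a). If they are non-zero and equal, Lemma \ref{L3} gives Type-III.

Otherwise two adjacent scalar blocks are non-zero and different. Rotate them to the last two places. By Lemma \ref{L3}, after rescaling,
\[
D_{n-1}=\mu+\nu x,\qquad D_n=\nu x+\mu x^2,\qquad\mu\neq0 .
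\]
For $s\leq n-2$, the difference $\Phi(D_s,D_n)-\Phi(D_s,D_{n-1})=0$ is
\[
\mu(w-1)(x\tl hD_s-yh\tl D_s)+(x-y)(D_n\tl D_n-D_{n-1}\tl D_{n-1})=0 .
\]
This is linear in $D_s$ and is satisfied by $D_s=D_{n-1}$. Hence $x(D_s-D_{n-1})/h$ is constant. Thus $K$ is standard, with $J_2=\{n-1\}$ and $J_4=\{n\}$.
\end{proof}

The types overlap, for instance in the identity matrix. The regular solutions are those which can be rescaled so that $K(x)=1$ at $x=1$.

\begin{corollary}
Up to rotations and scalar factors, the following statements hold.
\begin{enumerate}
\item The invertible solutions are those of Type-I, of Type-II with $(\mu,\nu)\neq(0,0)$, and of Type-III. They are rational, and $K(x)K(1/x)$ is scalar. Every other solution satisfies $K(x)K(y)=0$.
\item The regular solutions are those of Type-I and Type-II with $\mu+\nu=1$, and those of Type-III with $M+N=1$.
\end{enumerate}
\end{corollary}

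\begin{proof}
Write a matrix of Type-I or Type-II as $K=\mu+\nu x+hG+x^{-1}hH$, with $H$ supported on $J_1$ and $G$ on the other species. On their supports $G^2-\mu G=\lambda$ and $H^2+\nu H=\lambda$, where $\lambda=0$ for Type-II. Therefore
\[
K(x)K(1/x)=(\mu+\nu x)(\mu+\nu x^{-1})-\lambda(x-x^{-1})^2 .
\]
This vanishes identically only if $\mu=\nu=\lambda=0$, and then $K(x)K(y)=0$. For Type-III, $K(x)K(1/x)=1$. This proves the first statement.

The matrices in the second statement are regular. Conversely, consider Type-III. If $M+N$ is invertible, we divide $M$ and $N$ by it. If it is singular, $D_n$ has the eigenvalue $-x$ and $K$ is not regular.

For Type-I and Type-II we have $K(1)=\mu+\nu$, so only $\mu+\nu=0$ needs attention. If $K$ then has an arrow or a non-scalar block, $K/(x-1)$ has a finite non-scalar value at $x=1$, and $K$ is not regular. If all blocks are scalar and there are no arrows, we use the normal form of Case 4. There $\mu+\nu=0$ would give $D_n/D_{n-1}=-x$, which is not regular.
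\end{proof}

For a regular solution of Type-III, the boundary term $dK/du$ at $u=0$ is $2M$. So every operator on a single space $V_i$ is the boundary term of a regular $K$-matrix.

When all $m_i=1$, a regular Type-I matrix with $p\geq1$ pairs has $p+2$ free parameters, namely $\mu$, $\lambda$ and one entry for each pair. The first class of \cite{LS} corresponds to $p=1$. The second corresponds to $p=\lfloor n/2\rfloor$ and, for even $n$, to $p=n/2-1$.

\section{Conclusion}

The reflection equation of the $A_{n-1}^{(1)}$ models with multiplicities has four types of solutions. Type-I and Type-II reduce to the constant relations (\ref{I}) and (\ref{II}). Type-III carries an arbitrary matrix, and Type-IV is singular. The parameter $q$ does not appear in the matrices. The grading and the twist only decide which species may be paired.

The classification does not cover the resonant twists $\tau_{ijk}^2=q^2$. They include the multi-species asymmetric exclusion process, whose $K$-matrices \cite{CFRV} can have several off-diagonal entries in one column, so (\ref{hyp}) cannot simply be dropped. Twists that distinguish the copies of a species, the rational limit, and the dual equation for $K_+$ also remain to be treated.

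\appendix

\section{The XXC Reflection K-Matrices}

For $n=2$ every twist $t_{12}$ is allowed. Up to a scalar factor, the invertible solutions are as follows. Those with an arrow require $\kappa_1=\kappa_2$ and are
\[
\begin{pmatrix}\mu+\nu x&(x^2-1)B\\ (x^2-1)C&\nu x+\mu x^2\end{pmatrix},\qquad BC=\lambda,\quad CB=\lambda .
\]
If $m_1\neq m_2$, then $\lambda=0$. Both $B$ and $C$ can still be non-zero when $m_1,m_2\geq2$.

The solutions with two non-scalar diagonal blocks are
\[
\begin{pmatrix}\mu+\nu x+(x-x^{-1})H&0\\0&\mu+\nu x+(x^2-1)X\end{pmatrix},\qquad H^2+\nu H=\lambda,\quad X^2-\mu X=\lambda .
\]
In both families $(\mu,\nu,\lambda)\neq(0,0,0)$. The remaining solutions are
\[
\begin{pmatrix}1&0\\0&x\,\dfrac{N+xM}{M+xN}\end{pmatrix},\qquad
\begin{pmatrix}x^{-1}\,\dfrac{N+xM}{M+xN}&0\\0&1\end{pmatrix},
\]
with commuting $M,N$ and $\det(M+xN)\not\equiv0$.

\section{The $A_3^{(1)}$ Crossing K-Matrices}

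Take $n=4$ and $m_i=\kappa_i=t_{ij}=1$, with $J_2=\{1,2\}$ and $J_4=\{3,4\}$. The arrows $(1,3)$ and $(4,2)$ form a decreasing set. With $\mu+\nu=1$ we obtain the regular Type-II solution
\begin{equation}\label{cross}
K(x)=\begin{pmatrix}
\mu+\nu x&0&b\,(x^2-1)&0\\
0&\mu+\nu x&0&0\\
0&0&\nu x+\mu x^2&0\\
0&c\,(x^2-1)&0&\nu x+\mu x^2
\end{pmatrix}.
\end{equation}
For $bc\neq0$ its pairs $\{1,3\}$ and $\{2,4\}$ cross.

This solution is not in \cite{LS}, where pairs are parallel chords of the $n$-cycle. It is also absent from the list in \cite{RV}, for which we refer to the arXiv version. All canonical solutions there have nested pairs, and the equivalences used there act on pairs by cyclic shifts, which cannot create a crossing. The underlying constant matrix does occur among the solutions of the second type in \cite{Mu}, and (\ref{cross}) is its baxterization.

For large $n$, crossing is the usual situation among the fully paired Type-II solutions. Let $n=2p$ and $|J_2|=|J_4|=p$, with every species on exactly one arrow. A decreasing set is fixed by choosing the rows in $J_2$ and the columns in $J_4$ of its upward arrows. There are thus $\sum_k\binom pk^2=\binom{2p}{p}$ such sets, and only $2^p$ of them are nested.

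\end{document}
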